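\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[T1]{fontenc}
\usepackage[margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Self-similar solutions for the Muskat equation: a short proof]{A short construction of self-similar solutions for the Muskat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Garc\'ia-Ju\'arez, G\'omez-Serrano, Nguyen and Pausader that a corner of small slope $s$ generates a self-similar solution of the Muskat equation. It consists of one cubic estimate in a weighted $L^2$ space and the implicit function theorem. It also shows that the profiles are analytic, both in space and in $s$.
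\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Muskat problem}
Two incompressible fluids of equal viscosity fill a planar porous medium and move under gravity according to Darcy's law, with the heavier fluid at the bottom. If they are separated by the graph of a function $f(\cdot,t)$, then in suitable units \cite{CG}
\begin{equation}\label{Muskat}
\partial_tf=\frac1\pi\int_\R\frac{\partial_x\Delta_\alpha f}{1+(\Delta_\alpha f)^2}\,d\alpha,\qquad \Delta_\alpha f(x):=\frac{f(x)-f(x-\alpha)}{\alpha}.
\end{equation}
The rescaling $f\mapsto\lambda^{-1}f(\lambda x,\lambda t)$ preserves both this equation and the size of the slope. Steep interfaces may overturn \cite{CCFGL}, whereas a suitable bound on a scale-invariant norm of the data leads to a global solution; see for instance \cite{AN,Cam,CCGS}. The corner $s|x|$ is itself invariant under the rescaling, so its evolution should be self-similar.

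\subsection{Main result}
Since a corner grows linearly, one works with the slope $h=\partial_xf$. Set
\begin{equation*}
F(z):=\frac1{1+z^2},\qquad \fint_\alpha h(x):=\frac1\alpha\int_{x-\alpha}^xh(z)\,dz.
\end{equation*}
The derivative of \eqref{Muskat} is
\begin{equation}\label{Slope}
\partial_th=\frac1\pi\int_\R\Delta_\alpha\partial_xh\cdot F\Big(\fint_\alpha h\Big)d\alpha+\frac1\pi\int_\R(\Delta_\alpha h)^2\,F'\Big(\fint_\alpha h\Big)d\alpha,
\end{equation}
and $h(x,t)=k(x/t)$ solves \eqref{Slope} for $t>0$ exactly when
\begin{equation}\label{Profile}
0=yk'+\frac1\pi\int_\R\Delta_\alpha k'\cdot F\Big(\fint_\alpha k\Big)d\alpha+\frac1\pi\int_\R(\Delta_\alpha k)^2\,F'\Big(\fint_\alpha k\Big)d\alpha.
\end{equation}
Our purpose is to give a simple proof of the following theorem.

\begin{theorem}\label{Main}
There is $s_*>0$ such that, for every $s\in(-s_*,s_*)$, equation \eqref{Slope} has a real-valued solution $h_s(x,t)=k_s(x/t)$ with $k_s(y)\to\pm s$ as $y\to\pm\infty$, and
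\begin{equation}\label{MainBound}
\Big\Vert k_s-\frac{2s}{\pi}\arctan\Big\Vert_{H^1}+|s|\,\Big\Vert\partial_sk_s-\frac2\pi\arctan\Big\Vert_{H^1}\lesssim|s|^3.
\end{equation}
The map $s\mapsto k_s-\frac{2s}\pi\arctan$ is real analytic with values in $H^1$. Each $k_s$ is odd, is real analytic in $y$, and satisfies \eqref{Profile} at every point.
\end{theorem}

\begin{remark}
$(i)$ The existence of $k_s$ and the bound \eqref{MainBound} form the main theorem of Garc\'ia-Ju\'arez, G\'omez-Serrano, Nguyen and Pausader \cite[Theorem 1.1]{GGNP}. The two analyticity statements are by-products of the present proof. $(ii)$ As $t\to0^+$ we have $h_s(x,t)\to s\sgn(x)$, which is the slope of the corner $s|x|$. $(iii)$ The profile is locally unique in the weighted class of Proposition \ref{PropCurve}.
\end{remark}

The proof in \cite{GGNP} performs a normal form transformation and perturbs an $s$-dependent arctangent profile in $H^1$. The forcing, linear and higher order parts of each operator are then estimated separately, using pointwise bounds on symmetrized quadratic expressions and a Littlewood--Paley decomposition. These solutions are also covered by the Cauchy theory for small corners in \cite{GGHP}, which rests on a frequency analysis of the multilinear expansion of \eqref{Slope}. Related constructions are due to Na \cite{Na} in three dimensions, and to Agrawal and Patel \cite{AP} and Wan and Yang \cite{WY} for one-phase problems with surface tension.

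The simplification here comes from the choice of space. We take $u=k'$ as the unknown and use the norm $\Vert\langle y\rangle u\Vert_{L^2}$, which controls both terms of the linearized operator $y-H$, where $H$ is the Hilbert transform. This has three consequences. First, the derivative of the arctangent belongs to the space, so we can linearize at $u=0$ and never separate the profile from its correction. Second, the nonlinearity has to be bounded only in $L^2$, and the transport coefficient in it may grow like $\langle y\rangle$; the inequalities of Cauchy--Schwarz, Young and Hardy suffice for this. Third, the resulting bound holds on a ball of complex-valued functions, so estimates on differences and on $\partial_s$ follow from holomorphy.

Several ingredients are borrowed, although no estimate from the Muskat literature is assumed. The splitting in Lemma \ref{LemSplit}, the pairing of $\alpha$ with $-\alpha$ in the transport coefficient, and the integration of the linear equation in Fourier variables all appear in \cite{GGNP}; see \cite{AL} for an earlier splitting of this kind. Derivatives of the profile serve as unknowns in \cite{Na} and in the linear analysis of \cite{AP}. Analyticity in $y$ comes from Angenent's parameter trick \cite{Ang}, which was applied to the Muskat equation in \cite{Mat}.

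\subsection{Outline of the paper}
Section \ref{SecNot} introduces the weighted space and recalls two textbook facts on holomorphic maps. In Section \ref{SecRed} we invert the linear operator and deduce Theorem \ref{Main} from a single nonlinear estimate, Lemma \ref{LemN}. That lemma is proved in Section \ref{SecQuant}.

\section{Notations}\label{SecNot}

\subsection{General notations}
Functions are complex-valued, $\langle y\rangle:=(1+y^2)^{1/2}$, and the constants implicit in $\lesssim$ are absolute. An integral over $\alpha\in\R$ that does not converge absolutely is a principal value at $0$ and at infinity. We write
\begin{equation*}
\widehat u(\xi):=\int_\R u(y)e^{-iy\xi}\,dy,\qquad Hu(y):=\frac1\pi\int_\R u(y-\alpha)\frac{d\alpha}\alpha,
\end{equation*}
so that $\widehat{Hu}=-i\sgn(\xi)\widehat u$ and $H$ is an isometry of $L^2$.

\subsection{The weighted space}
Let $X$ be the Hilbert space with norm
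\begin{equation*}
\Vert u\Vert_X:=\Vert\langle y\rangle u\Vert_{L^2(\R)}.
\end{equation*}
By Cauchy--Schwarz, $\Vert u\Vert_{L^1}\le\sqrt\pi\Vert u\Vert_X$. For $u\in X$ we may therefore define
\begin{equation*}
\sigma(u):=\frac12\int_\R u(z)\,dz,\qquad Ku(y):=\frac12\int_\R\sgn(y-z)u(z)\,dz.
\end{equation*}
Thus $Ku$ is the primitive of $u$ with limits $\pm\sigma(u)$ at $\pm\infty$. It satisfies
\begin{equation}\label{Hardy}
|\sigma(u)|\le\Vert Ku\Vert_{L^\infty}\le\Vert u\Vert_X,\qquad\Vert Ku-\sigma(u)\sgn\Vert_{L^2}\le2\Vert u\Vert_X.
\end{equation}
The last bound is Hardy's inequality: for $y\neq0$ we have $Ku(y)-\sigma(u)\sgn(y)=-\int_1^\infty yu(\theta y)\,d\theta$, and $\Vert yu(\theta y)\Vert_{L^2_y}=\theta^{-3/2}\Vert yu\Vert_{L^2}$.

\subsection{Holomorphic maps}
A map from an open subset of a complex Banach space to another complex Banach space is \emph{holomorphic} if it is continuously Fr\'echet differentiable over $\CC$. We use two standard facts; see \cite[Appendices A and B]{PT}.
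\begin{itemize}
\item[(A)] A locally bounded map $G$ is holomorphic if $z\mapsto\ell(G(u+zv))$ is holomorphic near $z=0$ for every $u$ in its domain, every vector $v$ and every bounded linear functional $\ell$.
\item[(B)] (Implicit function theorem.) Let $\Phi(u,\lambda)$ be holomorphic near $(0,0)$, with $\Phi(0,0)=0$ and $D_u\Phi(0,0)$ an isomorphism. For every small enough $r>0$ there is $\delta>0$ such that, when $\Vert\lambda\Vert<\delta$, the equation $\Phi(u,\lambda)=0$ has exactly one solution with $\Vert u\Vert<r$. This solution is holomorphic in $\lambda$.
\end{itemize}

\section{Reduction to a cubic estimate}\label{SecRed}

\subsection{The equation for the derivative of the profile}
Let $B:=\{u\in X:\Vert u\Vert_X<1/2\}$. For $u\in B$ we always write $k=Ku$. By \eqref{Hardy}, $k$ and its averages take values in the disc $\{|z|<1/2\}$, away from the poles of $F$. Define
\begin{align*}
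V[u](y)&:=\frac1\pi\int_0^\infty\Big\{F\Big(\fint_\alpha k\Big)-F\Big(\fint_{-\alpha}k\Big)\Big\}\frac{d\alpha}\alpha,\\
R[u](y)&:=\frac1\pi\int_\R u(y-\alpha)\Big\{F\Big(\fint_\alpha k\Big)-F(k)\Big\}\frac{d\alpha}\alpha,\\
T[u](y)&:=\frac1\pi\int_\R(\Delta_\alpha k)^2\,F'\Big(\fint_\alpha k\Big)d\alpha,
\end{align*}
where $k$, $\fint_{\pm\alpha}k$ and $\Delta_\alpha k$ are evaluated at $y$. We will see in Section \ref{SecQuant} that these three integrals converge absolutely for almost every $y$.

\begin{lemma}\label{LemSplit}
Let $u\in B$. Then $k=Ku$ satisfies \eqref{Profile} almost everywhere if and only if
\begin{equation}\label{EqU}
(y-H)u=\NN(u),\qquad\NN(u):=(F(k)-1)Hu-V[u]u+R[u]-T[u].
\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{LemSplit}]
Insert $\Delta_\alpha k'=u(y)/\alpha-u(y-\alpha)/\alpha$ in the first integral term of \eqref{Profile}. The first piece contributes $V[u]u$, after pairing $\alpha$ with $-\alpha$. The second contributes $-F(k)Hu-R[u]$, after adding and subtracting $F(k)$. Hence \eqref{Profile} reads $0=yu+V[u]u-F(k)Hu-R[u]+T[u]$, which is \eqref{EqU}.
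\end{proof}

\subsection{Study of the linear equation}
The operator $y-H$ becomes invertible once the slope at infinity is prescribed.

\begin{lemma}\label{LemL}
The map $\LL u:=\big((y-H)u,\sigma(u)\big)$ is an isomorphism from $X$ onto $L^2\times\CC$, and
\begin{equation*}
P:=\LL^{-1}(0,1)=\frac2\pi\frac1{1+y^2},\qquad KP=\frac2\pi\arctan.
\end{equation*}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{LemL}]
Clearly $\LL$ is bounded. The Fourier transform is an isomorphism from $X$ onto $H^1$, and it turns $\LL u=(p,s)$ into
\begin{equation*}
\partial_\xi\widehat u+\sgn(\xi)\widehat u=-i\widehat p,\qquad\widehat u(0)=2s.
\end{equation*}
This problem has exactly one locally absolutely continuous solution, namely
\begin{equation*}
\widehat u(\xi)=2se^{-|\xi|}-i\int_0^\xi e^{-|\xi-\eta|}\,\widehat p(\eta)\,d\eta.
\end{equation*}
Young's inequality gives $\Vert\widehat u\Vert_{L^2}\lesssim|s|+\Vert p\Vert_{L^2}$, and the differential equation then gives the same bound for $\partial_\xi\widehat u$. Finally, $2e^{-|\xi|}$ is the Fourier transform of $\frac2\pi(1+y^2)^{-1}$.
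\end{proof}

\subsection{The curve of solutions}
We solve \eqref{EqU} with an additional translation parameter $a$. It is needed only for the regularity of the profile in $y$.

\begin{proposition}\label{PropCurve}
There are $r,\delta\in(0,1/2)$ such that, for all $s,a\in\CC$ with $|s|,|a|<\delta$, the problem
\begin{equation}\label{EqUa}
(y+a-H)u=\NN(u),\qquad\sigma(u)=s
\end{equation}
has exactly one solution $u_{s,a}$ with $\Vert u_{s,a}\Vert_X<r$. The map $(s,a)\mapsto u_{s,a}\in X$ is holomorphic.
\end{proposition}

The only input on the nonlinearity is the following lemma, which is proved in Section \ref{SecQuant}.

\begin{lemma}\label{LemN}
The map $\NN:B\to L^2$ is well defined and holomorphic, and $\Vert\NN(u)\Vert_{L^2}\lesssim\Vert u\Vert_X^3$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{PropCurve}]
Let $\Phi(u,s,a):=\LL u-(\NN(u)-au,\,s)$. By Lemma \ref{LemN}, this is a holomorphic map from $B\times\CC^2$ to $L^2\times\CC$, with $\Phi(0,0,0)=0$ and $D_u\Phi(0,0,0)=\LL$. We conclude by Lemma \ref{LemL} and (B).
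\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Set $s_*:=\delta/2$, and for complex $|s|<\delta$ let $u_s:=u_{s,0}$ and $k_s:=Ku_s$. Then $k_s(\pm\infty)=\pm s$, and $k_s$ solves \eqref{Profile} almost everywhere by Lemma \ref{LemSplit}. When $s$ is real and $a=0$, the problem \eqref{EqUa} is invariant under $u\mapsto\overline u$. It is also invariant under $u(y)\mapsto u(-y)$, which reflects both sides of \eqref{EqU} and changes their sign. By uniqueness $u_s$ is real and even, so $k_s$ is real and odd.

\smallskip
\emph{The expansion in $s$.} Since $u_0=0$, the Schwarz lemma gives $\Vert u_s\Vert_X\le r|s|/\delta$. By Lemmas \ref{LemL} and \ref{LemN},
\begin{equation*}
u_s-sP=\LL^{-1}(\NN(u_s),0),\qquad\Vert u_s-sP\Vert_X\lesssim|s|^3.
\end{equation*}
This difference lies in $\ker\sigma$, and \eqref{Hardy} shows that $K$ is bounded from $\ker\sigma$ to $H^1$. Therefore
\begin{equation*}
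g_s:=K(u_s-sP)=k_s-\frac{2s}\pi\arctan
\end{equation*}
is a holomorphic $H^1$-valued function on $\{|s|<\delta\}$, with $\Vert g_s\Vert_{H^1}\lesssim|s|^3$. In particular $\partial_sg_s$ vanishes at $s=0$. For $0<|s|<s_*$, Cauchy's estimate on the circle of center $s$ and radius $|s|$ yields $\Vert\partial_sg_s\Vert_{H^1}\lesssim|s|^2$. This proves \eqref{MainBound} and the analyticity in $s$.

\smallskip
\emph{Regularity in $y$.} Let $|s|<s_*$ and $a\in(-\delta,\delta)$. The operators $K$, $H$ and $\NN$ commute with translations, so $u_s(\cdot+a)$ solves \eqref{EqUa}. Its norm is at most $2\Vert u_s\Vert_X<r$, so it equals $u_{s,a}$. Hence
\begin{equation*}
k_s(y+a)=(Ku_{s,a})(y).
\end{equation*}
For each $y$, the right-hand side is holomorphic and bounded by $r$ in the complex disc $\{|a|<\delta\}$. Thus $k_s$ is real analytic, and each of its derivatives is bounded on $\R$.

It follows that both integrands in \eqref{Profile} are bounded and continuous in $y$. For $\rho\ge1$, the region $|\alpha|>\rho$ contributes $O(\langle y\rangle\rho^{-1/2})$ to the integrals, by \eqref{BoundV} below and because $u_s\in L^1\cap L^\infty$. The right-hand side of \eqref{Profile} is therefore continuous, and so it vanishes everywhere.
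\end{proof}

\section{Quantitative analysis}\label{SecQuant}

In this section $u\in B$, $k=Ku$ and $\varepsilon:=\Vert u\Vert_X$, so that $\Vert u\Vert_{L^1}+\Vert u\Vert_{L^2}+\Vert k\Vert_{L^\infty}\lesssim\varepsilon$. We use the weights
\begin{equation*}
w(\alpha):=\min\{|\alpha|^{-1/2},|\alpha|^{-1}\},\qquad m(\alpha):=\min\{1,|\alpha|^{-1/2}\}.
\end{equation*}
Their product $wm=\min\{|\alpha|^{-1/2},|\alpha|^{-3/2}\}$ is integrable on $\R$.

\subsection{Control of averages and difference quotients}

\begin{lemma}\label{LemAv}
For all $y\in\R$ and $\alpha\neq0$,
\begin{align}
|\Delta_\alpha k(y)|+\frac1{|\alpha|}\Big|\fint_\alpha k(y)-k(y)\Big|&\lesssim\varepsilon\,w(\alpha),\label{Av1}\\
\Vert\Delta_\alpha k\Vert_{L^2}&\lesssim\varepsilon\,m(\alpha),\label{Av2}\\
\Big|\fint_\alpha k(y)+\fint_{-\alpha}k(y)\Big|&\lesssim\varepsilon\,\langle y\rangle\,m(\alpha).\label{Av3}
\end{align}
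\end{lemma}

\begin{proof}[Proof of Lemma \ref{LemAv}]
The bound \eqref{Av1} follows from $|k(y)-k(z)|\le\min\{|y-z|^{1/2}\Vert u\Vert_{L^2},\Vert u\Vert_{L^1}\}$. Next, $\Delta_\alpha k=\fint_\alpha u$ is the convolution of $u$ with a function whose $L^1$ norm is $1$ and whose $L^2$ norm is $|\alpha|^{-1/2}$, so \eqref{Av2} is Young's inequality.

In \eqref{Av3} we may take $\alpha\ge1$, since both sides are even in $\alpha$ and $|k|\le\varepsilon$. The left-hand side equals $\alpha^{-1}\big|\int_{y-\alpha}^{y+\alpha}k\big|$. Since $\big|\int_{y-\alpha}^{y+\alpha}\sgn\big|\le2|y|$, Cauchy--Schwarz bounds it by
\begin{equation*}
\frac{2|y|}\alpha|\sigma(u)|+\Big(\frac2\alpha\Big)^{1/2}\Vert k-\sigma(u)\sgn\Vert_{L^2},
\end{equation*}
and we conclude with \eqref{Hardy}.
\end{proof}

\subsection{Proof of Lemma \ref{LemN}}
For complex $|z_1|,|z_2|\le1/2$, the identity $F(z_1)-F(z_2)=(z_2^2-z_1^2)F(z_1)F(z_2)$ gives
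\begin{equation}\label{BoundF}
|F(z_1)-F(z_2)|\le2|z_1-z_2|\,|z_1+z_2|,\qquad|F'(z_1)|\le4|z_1|.
\end{equation}
We bound the four terms of $\NN(u)$ in turn, always with the absolute value inside the integral.

\smallskip
$(1)$ Since $|F(k)-1|\le2\varepsilon^2$, we have $\Vert(F(k)-1)Hu\Vert_{L^2}\le2\varepsilon^3$.

\smallskip
$(2)$ By \eqref{BoundF}, \eqref{Av1} for $\pm\alpha$, and \eqref{Av3},
\begin{equation}\label{BoundV}
\frac1{|\alpha|}\Big|F\Big(\fint_\alpha k\Big)-F\Big(\fint_{-\alpha}k\Big)\Big|\lesssim\varepsilon^2\langle y\rangle\,w(\alpha)m(\alpha).
\end{equation}
Hence $|V[u]|\lesssim\varepsilon^2\langle y\rangle$, and $\Vert V[u]u\Vert_{L^2}\lesssim\varepsilon^2\Vert\langle y\rangle u\Vert_{L^2}=\varepsilon^3$.

\smallskip
$(3)$ By \eqref{BoundF} and \eqref{Av1}, $|R[u]|\lesssim\varepsilon^2\,w*|u|$. Young's inequality then gives
\begin{equation*}
\Vert R[u]\Vert_{L^2}\lesssim\varepsilon^2\big(\Vert w\Vert_{L^1(|\alpha|\le1)}\Vert u\Vert_{L^2}+\Vert w\Vert_{L^2(|\alpha|\ge1)}\Vert u\Vert_{L^1}\big)\lesssim\varepsilon^3.
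\end{equation*}

\smallskip
$(4)$ By Minkowski's inequality, \eqref{BoundF}, \eqref{Av1} and \eqref{Av2},
\begin{equation*}
\Vert T[u]\Vert_{L^2}\lesssim\varepsilon\int_\R\Vert\Delta_\alpha k\Vert_{L^\infty}\Vert\Delta_\alpha k\Vert_{L^2}\,d\alpha\lesssim\varepsilon^3\int_\R w(\alpha)m(\alpha)\,d\alpha\lesssim\varepsilon^3.
\end{equation*}

\smallskip
This proves the cubic bound, together with the absolute convergence of $V$, $R$ and $T$ for almost every $y$.

To prove holomorphy, fix $u\in B$, $v\in X$ and $\psi\in L^2$, and let $z$ range over a closed disc centered at $0$ on which $u+zv\in B$. The function $z\mapsto\int_\R\NN(u+zv)\psi\,dy$ is a sum of four integrals, in $y$ or in $(y,\alpha)$. Their integrands are holomorphic in $z$, and by $(1)$--$(4)$ they are bounded in $L^1$ uniformly in $z$. By Fubini's theorem, Cauchy's integral formula passes from the integrands to the integrals, which are therefore holomorphic in $z$. Since $\NN$ is bounded on $B$, it is holomorphic by (A). \qed

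\end{document}
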